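\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\X{\mathbb X}
\def\F{\mathcal F}
\def\e{\epsilon}

\begin{document}

\title{A short proof of the extended Fukushima decomposition\\
for windows of weak Dirichlet processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Di Girolami and Russo proved that suitable differentiable functionals of the
window of a weak Dirichlet process with finite quadratic variation are again
weak Dirichlet processes. The martingale part is determined by the atom of the
derivative at zero. We prove this by stopping the path and applying the mean
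value theorem once. The argument uses no infinite dimensional stochastic
calculus and no extension of the functional to discontinuous paths. It yields
the three versions of the theorem together, under a single weaker hypothesis.
We also give direct proofs of the companion results on windows of Dirichlet
processes and on $\chi$-covariations.
\end{abstract}

\noindent[\textbf{2020 Math Subject Classification}:] 60H05, 60G44, 60G48.

\medskip
\noindent\textbf{Key words and phrases} Calculus via regularization, Weak
Dirichlet processes, Window processes, Fukushima decomposition.

\section{Introduction}

Calculus via regularization gives a meaning to the bracket of processes which
need not be semimartingales, see \cite{RV}. We work with a filtration $(\F_t)$
satisfying the usual conditions. Processes are indexed by $[0,T]$ and are kept
constant on each side of that interval. For $\e>0$ we write
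$\Delta X_s=X_{s+\e}-X_s$.

\begin{dfn}
For continuous real processes $X,Y$ put
\[
[X,Y]^\e_t=\frac1\e\int_0^t\Delta X_s\,\Delta Y_s\,ds .
\]
Their \textbf{covariation} $[X,Y]$, when it exists, is the continuous process
such that $[X,Y]^\e_t\to[X,Y]_t$ in probability for each $t$, as $\e\to0$.
We abbreviate $[X,X]$ to $[X]$. If it exists, $X$ has \textbf{finite quadratic
variation}.
\end{dfn}

\begin{dfn}
Let $X=M+A$, where $M$ is a continuous local martingale and $A$ is continuous,
adapted and null at $0$. The process $X$ is \textbf{weak Dirichlet}, with
martingale part $M$, if $[A,N]=0$ for all continuous local martingales $N$. It
is \textbf{Dirichlet} if $[A]=0$.
\end{dfn}

Fix $\tau>0$ and let $B=C([-\tau,0])$. The \textbf{window} of $X$ is the
$B$-valued process given by $X_t(r)=X_{t+r}$. Let $X$ be weak Dirichlet with
finite quadratic variation. The following stability results are known.

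\begin{description}
\item{a)} If $f\in C^{0,1}([0,T]\times\R)$, then $f(t,X_t)$ is weak Dirichlet
(Gozzi and Russo \cite[Proposition 3.10]{GR}).

\item{b)} The main result of Di Girolami and Russo \cite{DGR} extends a) to
$F(t,X_t(\cdot))$, where $F:[0,T]\times B\to\R$. In their Theorem 5.12 the
derivative of $F$ is a finite sum of atoms plus an $L^2$ density. The proof rests
on $\chi$-covariations, and so on tensor products, vector integration and
computations from a companion paper. Their Theorems 5.15 and 5.16 treat
derivatives with a \emph{support predictability property}, by a second argument
and a gluing step.

\item{c)} Bouchard, Loeper and Tan \cite[Theorem 2.5]{BLT} consider functionals
of c\`adl\`ag paths with a vertical derivative in the sense of Dupire
\cite{Du}; see \cite{BV} for processes with jumps. This is the closest work to
ours. They compare the path with a stopped path followed by a jump, and split
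the approximate bracket into five terms. Four are evaluated, and the vanishing
of the fifth is a necessary and sufficient condition for the decomposition.
They check it, among other cases, for Fr\'echet derivatives dominated by a fixed
measure \cite[Example 2.12]{BLT}. In b) neither a c\`adl\`ag extension nor such
a domination is assumed.
\end{description}

Our aim is a direct proof of b). We split an increment of $F(t,X_t(\cdot))$ over
$[s,s+\e]$ into two terms, by inserting the path stopped at $s$.
\begin{itemize}
\item The first term is known at time $s$, so it does not contribute to the
covariation with a martingale.
\item The second compares two continuous paths which differ only on
$]-\e,0]$. The mean value theorem shows that it is close to
$h_s\Delta X_s$, where $h$ is a step function. For step functions, the
definition of $[X,N]$ gives the limit.
\end{itemize}
The treatment of the first term is not new. Lemma \ref{lem} is the argument of
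\cite{GR}, which is also used in \cite{DGR}. The stopped path is Dupire's flat
extension, and the same term appears in \cite{BLT}. Approximation by step
functions is the classical device behind Helly's theorem. The simplification is
in the second term, where the one estimate \eqref{mvt} replaces the
$\chi$-covariations of \cite{DGR} and the other four terms of \cite{BLT}. It also
absorbs the time discontinuities of the derivative.

Section \ref{s:pre} fixes notation and proves the one lemma we need. Section
\ref{s:main} contains the theorem and its complete proof. Section \ref{s:other}
is not needed for that proof; it applies the same method to the other
transformation theorems of \cite{DGR}.

\section{Preliminaries}\label{s:pre}

Besides elementary It\^o calculus we use two standard facts.
\begin{description}
\item{(F1)} The covariation of two continuous local martingales exists and is
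their usual bracket \cite[Corollary 2]{RV}. Hence $[X,N]=[M,N]$ if $X$ is weak
Dirichlet with martingale part $M$ and $N$ is a continuous local martingale.
\item{(F2)} If $N$ is a continuous local martingale, the $V^\e$ are progressive
and $\int_0^T(V^\e)^2d[N]\to0$ in probability, then
$\int_0^TV^\e dN\to0$ in probability \cite[Chapter 3, Proposition 2.26]{KS}.
\end{description}
On a subinterval $[t_0,t_n]$ of $[0,T]$ we use the same definitions, with
integrals starting at $t_0$. A local martingale there, minus its initial value,
extends by constants to a local martingale on $[0,T]$.

\begin{nota}
If $F(t,\cdot):B\to\R$ is Fr\'echet differentiable, $DF(t,\eta)$ is a signed
measure on $[-\tau,0]$. We write $|DF(t,\eta)|$ for its total variation measure,
$D^{\delta_r}F$ for its mass at $r$, and
$D^\perp F=DF-D^{\delta_0}F\,\delta_0$. Given
$-\tau=a_p<\dots<a_1<a_0=0$, the space $\mathcal D_a\oplus L^2$ consists of the
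measures $\sum_i\lambda_i\delta_{a_i}+g(r)dr$, with squared norm
$\sum_i\lambda_i^2+\|g\|_{L^2}^2$. The modulus of continuity of the path of $X$
is $\varpi_X$.

Given a finite subdivision $\pi$ of a time interval, endpoints included, we call
a time $s$ of that interval \textbf{regular} if $[s,s+\e]$ does not meet $\pi$.
The other times form a set of length $O(\e)$. So an integrand which tends to
zero uniformly on them contributes $o(1)$ to $\frac1\e\int ds$.
\end{nota}

\begin{lem}\label{lem}
Let $N$ be a continuous local martingale. Let $P^\e$ be continuous adapted
processes on $[t_0,t]\subset[0,T]$ with $\sup_s|P^\e_s|\to0$ a.s. Then
$\frac1\e\int_{t_0}^tP^\e_s\Delta N_s\,ds\to0$ in probability.
\end{lem}

\begin{proof}
The process $V^\e_r=\frac1\e\int_{r-\e}^rP^\e_s1_{[t_0,t]}(s)\,ds$ is adapted,
absolutely continuous, and zero outside $]t_0,t+\e[$. Integration by parts gives
\[
\frac1\e\int_{t_0}^tP^\e_s\Delta N_s\,ds
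=-\int_0^{\infty}N_r\,dV^\e_r=\int_0^TV^\e_r\,dN_r .
\]
Since $|V^\e|\le\sup_s|P^\e_s|$, we conclude by (F2).
\end{proof}

\section{Transformation of window weak Dirichlet processes}\label{s:main}

\subsection{The decomposition}

\begin{thm}\label{main}
Let $X$ be a weak Dirichlet process with finite quadratic variation and
martingale part $M$. Let $0\le t_0<\dots<t_n\le T$, and let
$F:[t_0,t_n]\times B\to\R$ be continuous, with $F(t,\cdot)$ differentiable for
each $t$. Assume the following.
\begin{itemize}
\item[i)] For each $j$, the restriction of $D^{\delta_0}F$ to
$]t_{j-1},t_j[\,\times B$ extends continuously to $[t_{j-1},t_j]\times B$.
\item[ii)] For each compact $K\subset B$,
\[
\int_{t_0}^{t_n}m^K_\e(t)^2\,dt=O(\e),\qquad\text{where}\quad
m^K_\e(t)=\sup_{\eta\in K}|DF(t,\eta)|\big(\,]-\e,0[\,\big).
\]
(An upper integral suffices, so measurability is not an issue.)
\end{itemize}
Then $Y_t=F(t,X_t(\cdot))$ is a weak Dirichlet process on $[t_0,t_n]$, with
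martingale part
\begin{equation}\label{mart}
\bar M_t=Y_{t_0}+\int_{t_0}^tH_s\,dM_s,\qquad
H_s=D^{\delta_0}F(s,X_s(\cdot)).
\end{equation}
\end{thm}

\begin{proof}
The values of $H$ at the times $t_j$ play no role. By i), $H$ is adapted with
bounded, piecewise continuous paths, so $\bar M$ is well defined. Fix a
continuous local martingale $N$ and $t\in\,]t_0,t_n]$. By (F1) it suffices to
show that
\begin{equation}\label{goal}
\frac1\e\int_{t_0}^t\Delta Y_s\,\Delta N_s\,ds\longrightarrow
\int_{t_0}^tH_s\,d[M,N]_s\quad\text{in probability.}
\end{equation}
Put $\|f\|_\e^2=\frac1\e\int_{t_0}^tf_s^2\,ds$ and
$\mathcal T=\mathbb Q\cup\{t_0,\dots,t_n,t\}$.

\medskip
\emph{Step 1: stopping the path.}
For $t_0\le s\le u\le t_n$ and $\theta\in[0,1]$, define $\xi^\theta_{s,u}\in B$ by
\[
\xi^\theta_{s,u}(r)=(1-\theta)X_{(u+r)\wedge s}+\theta X_{u+r}.
\]
Then $\xi^0_{s,u}$ is $\F_s$-measurable, $\xi^1_{s,u}=X_u(\cdot)$ and
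$\xi^\theta_{s,s}=X_s(\cdot)$. For each $\omega$, the map
$(s,u,\theta)\mapsto\xi^\theta_{s,u}$ is continuous on a compact set, so its
range $K$ is compact. With $u=(s+\e)\wedge t_n$, write
\[
\Delta Y_s=P_s+Q_s,\qquad
P_s=F(u,\xi^0_{s,u})-Y_s,\qquad
Q_s=F(u,\xi^1_{s,u})-F(u,\xi^0_{s,u}).
\]
By uniform continuity, $P$ and $Q$ tend to zero uniformly in $s$. As $P$ is
continuous and adapted, Lemma \ref{lem} allows us to replace $\Delta Y$ by $Q$
in \eqref{goal}.

\medskip
\emph{Step 2: the mean value theorem.}
Fix $\omega$ and $\delta>0$. By i), $D^{\delta_0}F(u,\xi^\theta_{s,u})$ is
uniformly continuous on each set $\{t_{j-1}<s\le u<t_j\}\times[0,1]$. Hence there
are a subdivision $\pi\subset\mathcal T$ of $[t_0,t]$ and a step function $h$,
constant on its open cells, such that
\[
|D^{\delta_0}F(u,\xi^\theta_{s,u})-h_s|\le\delta
\quad\text{for all $\theta$ and all $s\le u$ in the same open cell.}
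\]
Taking $u=s$ gives $|H-h|\le\delta$ outside $\pi$.

Let $s$ be regular, so that $u=s+\e$. For some $\theta$,
\[
Q_s=\int_{[-\tau,0]}\big(X_{u+r}-X_{(u+r)\wedge s}\big)\,
DF(u,\xi^\theta_{s,u})(dr).
\]
The integrand vanishes for $r\le-\e$, equals $\Delta X_s$ at $r=0$, and is
bounded by $\varpi_X(\e)$. Therefore
\begin{equation}\label{mvt}
|Q_s-h_s\Delta X_s|\le\delta\,|\Delta X_s|+\varpi_X(\e)\,m^K_\e(s+\e).
\end{equation}
At the other times, $Q-h\Delta X$ tends to zero uniformly. Since
$\varpi_X(\e)\to0$, assumption ii) yields
\begin{equation}\label{l2}
\|Q-h\Delta X\|_\e\le\delta\,\|\Delta X\|_\e+o(1).
\end{equation}

\emph{Step 3: the limit.}
Every sequence $\e\to0$ has a subsequence along which, almost surely,
\[
[X]^\e_T\to[X]_T,\qquad[N]^\e_T\to[N]_T,\qquad
[X,N]^\e_q\to[M,N]_q\quad\text{for all }q\in\mathcal T\cap[0,T].
\]
Fix an $\omega$ for which this holds, and take $h$ from Step 2. The argument is
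pathwise, so $h$ need not be measurable in $\omega$. Because $h$ is a step
function with jumps in $\mathcal T$, we have
$\frac1\e\int_{t_0}^th\,\Delta X\Delta N\,ds\to\int_{t_0}^th\,d[M,N]$. By
\eqref{l2} and the Cauchy--Schwarz inequality, along the subsequence,
\[
\limsup\Big|\frac1\e\int_{t_0}^tQ\,\Delta N\,ds-\int_{t_0}^tH\,d[M,N]\Big|
\le\delta\sqrt{[X]_T[N]_T}+\delta\int_0^T\big|d[M,N]\big| .
\]
As $\delta$ is arbitrary, the left-hand side is zero. This proves \eqref{goal}.
\end{proof}

\subsection{The statements of Di Girolami and Russo}

\begin{cor}
Let $X$ be as in Theorem \ref{main}, and let $F:[t_0,t_n]\times B\to\R$ be
continuous and differentiable in its second variable. Then $F(t,X_t(\cdot))$ is
weak Dirichlet with martingale part \eqref{mart} in each of the following cases.
\begin{enumerate}
\item (\cite[Theorem 5.12]{DGR}) $DF$ is a continuous map from
$[t_0,t_n]\times B$ to $\mathcal D_a\oplus L^2$.
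\item (\cite[Theorems 5.15 and 5.16]{DGR}) Assumption i) holds, $D^\perp F$ is
bounded in total variation on compact sets, and $F$ has the support
predictability property: for each compact $K\subset B$,
\begin{equation}\label{spp}
\int_{t_0}^{t_n}\sup_{\eta\in K}\frac1\e\,
|D^\perp F(t,\eta)|\big([-\e,0]\big)\,dt=O(\e).
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
In case 1, $D^{\delta_0}F$ is continuous, and the $L^2$ norm of the density is
at most some $c$ on $[t_0,t_n]\times K$. For $\e<|a_1|$ there is no atom in
$]-\e,0[$, so $m^K_\e\le c\sqrt\e$. In case 2, $m^K_\e$ is at most some $c$, so
$\int(m^K_\e)^2dt\le c\int m^K_\e\,dt=O(\e^2)$. Thus ii) holds in both cases.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The proof shows that $O(1)$ is enough on the right of \eqref{spp}.
\item The proof of Theorem 5.15 in \cite{DGR} applies the stochastic Fubini
theorem to a term $Z_s(\e)$ in which $D^\perp F$ is evaluated at a point
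depending on $X_{s+\e}(\cdot)$. That term is not adapted in general. Stopping the
path before differentiating avoids this difficulty.
\item If $Y$ is a local martingale, we may take $N=Y-\bar M$. Then $[N]=0$, so
$Y=\bar M$. This is the martingale representation applied in
\cite[Section 6]{DGR}.
\end{enumerate}
\end{rem}

\section{Other transformation theorems}\label{s:other}

\subsection{Windows of Dirichlet processes}

The next statement contains Theorems 5.8 and 5.10 of \cite{DGR}.

\begin{thm}
Let $X=M+A$ be a Dirichlet process. Let $F:B\to\R$ be differentiable, with
$DF:B\to\mathcal D_a\oplus L^2$ continuous. Put $Y_t=F(X_t(\cdot))$ and
$H^i_s=D^{\delta_{a_i}}F(X_s(\cdot))$. Then $Y$ is weak Dirichlet with martingale
part $\bar M=Y_0+\int_0^\cdot H^0dM$, and
\[
[Y]_t=\sum_{i=0}^p\int_0^t(H^i_s)^2\,d[M]_{s+a_i},\qquad
[Y-\bar M]_t=\sum_{i=1}^p\int_0^t(H^i_s)^2\,d[M]_{s+a_i}.
\]
In particular $Y$ is Dirichlet on $[0,|a_1|\wedge T]$, and on $[0,T]$ if $DF$ has
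no atom other than $0$.
\end{thm}

\begin{proof}
By the Cauchy--Schwarz inequality, $X$ is weak Dirichlet and $[X]=[M]$. So the
first claim follows from Section \ref{s:main}. It gives $[Y,\bar M]=[\bar M]$,
and only the formula for $[Y]_t$ remains to be proved. We use $\|\cdot\|_\e$ and
$\mathcal T$ as before, with $t_0=0$. For $r\le0$,
\begin{equation}\label{shift}
\|\Delta X_{\cdot+r}\|_\e^2\le[X]^\e_T+\varpi_X(\e)^2,
\end{equation}
and likewise for $A$ and $M$. We claim that for $q\in[0,T]$, in probability,
\begin{equation}\label{delay}
\frac1\e\int_0^q\Delta X_{s+a_i}\,\Delta X_{s+a_j}\,ds\longrightarrow
1_{\{i=j\}}[M]_{q+a_i}.
\end{equation}
By \eqref{shift} for $A$ and $M$, we may replace $X$ by $M$. Substitute
$v=s+a_i$. For $i=j$ we use (F1). For $a_j<a_i$ we use Lemma \ref{lem} with
$P^\e_v=\Delta M_{v+a_j-a_i}$, which for small $\e$ is adapted and vanishes for
$v\le0$.

Pass to a subsequence along which, almost surely, $[X]^\e_T$ converges and
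\eqref{delay} holds for all $q\in\mathcal T\cap[0,T]$. Fix such an $\omega$ and
$\delta>0$. By uniform continuity and the density of $C^1$ in $L^2$, there are a
subdivision $\pi\subset\mathcal T$ of $[0,t]$ and a step function
$\nu_s=\sum_ih^i_s\delta_{a_i}+\phi_s(r)dr$, with $\phi_s\in C^1([-\tau,0])$, such
that $\|DF(\eta)-\nu_s\|\le\delta$ whenever $s,u$ are in the same open cell and
$\eta$ is on the segment from $X_s(\cdot)$ to $X_u(\cdot)$. For regular $s$, the
mean value theorem gives
\[
\big|\Delta Y_s-\langle\nu_s,\Delta X_{s+\cdot}\rangle\big|^2
\le\delta^2\Big(\sum_i|\Delta X_{s+a_i}|^2
+\int_{-\tau}^0|\Delta X_{s+r}|^2dr\Big).
\]
Moreover $\int\phi_s(r)\Delta X_{s+r}\,dr=O(\e)$ uniformly in $s$. To see this,
integrate by parts, noting that $\Delta X_v$ is the derivative of
$\int_v^{v+\e}X_w\,dw$. With \eqref{shift} we obtain
\[
\limsup\Big\|\Delta Y-\sum_ih^i\Delta X_{\cdot+a_i}\Big\|_\e^2
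\le\delta^2(p+1+\tau)[X]_T .
\]
By \eqref{delay}, $\|\sum_ih^i\Delta X_{\cdot+a_i}\|_\e^2$ tends to
$\sum_i\int_0^t(h^i_s)^2d[M]_{s+a_i}$. Since $|h^i-H^i|\le\delta$ outside $\pi$,
letting $\delta\to0$ completes the proof.
\end{proof}

\subsection{Processes with a $\chi$-covariation}

Let $E$ be a separable Banach space, and let $\chi$ be a Banach space
continuously injected in the bounded bilinear forms on $E\times E$. For
$x,y\in E$, let $x\otimes y\in\chi^*$ be the map $\phi\mapsto\phi(x,y)$.
Following \cite[Definition 3.4]{DGR}, two continuous $E$-valued processes
$\X^1,\X^2$ have \textbf{$\chi$-covariation} $C$ if the following conditions hold.
\begin{description}
\item[H1] Every sequence $\e\to0$ has a subsequence along which
$\frac1\e\int_0^T\|\Delta\X^1_s\otimes\Delta\X^2_s\|_{\chi^*}ds$ is almost surely
bounded.
\item[H2] $C$ is a $\chi^*$-valued process with c\`adl\`ag paths of bounded
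variation. For each $\phi\in\chi$,
$\frac1\e\int_0^\cdot\phi(\Delta\X^1_s,\Delta\X^2_s)\,ds\to\langle\phi,C\rangle$
uniformly in probability.
\end{description}

\begin{thm}[{\cite[Theorem 4.6]{DGR}}]
Let $\X^1,\X^2$ have $\chi$-covariation $C$. Let $F^1,F^2\in C^1(E)$ be such that
$\Psi(x,y)=DF^1(x)\otimes DF^2(y)$ is a continuous map from $E\times E$ to
$\chi$. Then
\[
[F^1(\X^1),F^2(\X^2)]=\int_0^\cdot\langle\Psi(\X^1_s,\X^2_s),dC_s\rangle .
\]
\end{thm}

\begin{proof}
Let $S$ be a countable dense subset of the range of $\Psi$. Pass to a
subsequence along which, almost surely, the integrals in H1 have a finite bound
$L$ and the convergence in H2 is uniform for each $\phi\in S$. Fix such an
$\omega$ and $\delta>0$. By uniform continuity there is a left-continuous
$S$-valued step function $h$ such that $\|\Psi(x^1,x^2)-h_s\|_\chi\le\delta$
whenever $s,u$ are in the same cell and each $x^i$ is on the segment from
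$\X^i_s$ to $\X^i_u$. For regular $s$, the mean value theorem applied to each
factor gives
\[
\big|\Delta F^1(\X^1)_s\,\Delta F^2(\X^2)_s-h_s(\Delta\X^1_s,\Delta\X^2_s)\big|
\le\delta\,\|\Delta\X^1_s\otimes\Delta\X^2_s\|_{\chi^*}.
\]
At the other times the left-hand side tends to zero uniformly. Applying H2 to
the finitely many values of $h$, we get
\[
\limsup\ \sup_{t\le T}\Big|[F^1(\X^1),F^2(\X^2)]^\e_t
-\int_0^t\langle\Psi(\X^1_s,\X^2_s),dC_s\rangle\Big|
\le\delta\big(L+\mathrm{Var}_{[0,T]}(C)\big).
\]
Let $\delta\to0$. The convergence is uniform, so the limit is continuous.
\end{proof}

\end{document}
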